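\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Av}{Av}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Winding numbers of Borcherds products]{On winding numbers of Borcherds
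products\\ and Maa\ss{} forms of Artin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach mock modular forms to the cusp forms of Artin type on $\GL_2$ over a
number field with one complex place, and we show that their holomorphic parts
determine the cusp form. This gives a notion of algebraicity for these
non-cohomological forms. For theta series of totally complex quadratic
extensions, and for imaginary quadratic base changes of weight one forms,
including icosahedral ones, we prove that it is equivalent to the algebraicity
of the Fourier coefficients. For theta series, the coefficients of the
holomorphic parts are given by winding numbers of Borcherds products.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Gross and Zagier \cite{GZ} found the prime factors of the norm of
$j(\tau_1)-j(\tau_2)$ for two imaginary quadratic points $\tau_1,\tau_2$ of the
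upper half-plane $\uhp$. Ehlen \cite{E1,E2} passed from the norm to a single
value. He wrote $\log|\Psi|$, for a Borcherds product $\Psi$ at a CM point, as a
finite combination of coefficients of a mock modular form of weight one whose
shadow is a binary theta series. Read in the other direction, this shows that
such coefficients are linear forms in logarithms of algebraic numbers. Closely
related theorems are due to Duke and Li \cite{DL} and to Viazovska \cite{V}.
Charollois and Li \cite{CL} treated theta series of real quadratic fields.

These results start from holomorphic forms of weight one. Such forms correspond
to odd two-dimensional Artin representations of $\Q$, and they are sections of
an algebraic line bundle. Over a field with a complex place, the corresponding
automorphic forms are Maa\ss{} forms. They do not occur in the cohomology of
arithmetic groups with algebraic coefficients, there is no Shimura variety, and
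it is not known whether their Hecke eigenvalues are algebraic. We show that
Borcherds products and mock modular forms still detect an algebraic structure
when there is exactly one complex place.

\subsection{Mock modular forms attached to Maa\ss{} forms}
Let $K$ be a number field of degree $n=r+2$ with real embeddings
$\nu\mapsto\nu_1,\dots,\nu_r$ and one complex place, represented by
$\nu\mapsto\nu_\sigma$. We allow $r=0$. Let $K^+$ be the group of $\nu\ne0$ with
all $\nu_j>0$, and put $G=\{g\in\GL_2(K)\mid\det g\in K^+\}$. This group acts on
$\uhp^r\times\uhp_3$, where $\uhp_3=\{(z,y)\mid z\in\C,\ y>0\}$ is hyperbolic
three-space.

We denote by $\calS$ the space of cusp forms of \emph{Artin type} of all
congruence levels. They are holomorphic of weight one in $\tau_1,\dots,\tau_r$
and have Laplace eigenvalue $1$ on $\uhp_3$. With $e(t)=e^{2\pi it}$, their
Fourier expansions are
\[
 \phi=\sum_{\nu\in K^+}a(\nu)W_\nu,\qquad
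 W_\nu=yK_0(4\pi|\nu_\sigma|y)\,
 e\Bigl(\sum_j\nu_j\tau_j+2\Re(\nu_\sigma z)\Bigr).
\]
We embed $\uhp$ by $\tau=x+iy\mapsto(\tau,\dots,\tau;x,y)$ and take the normal
derivative
\[
 \partial\phi(\tau)=\frac{y}{\pi i}\,
 \frac{\partial\phi}{\partial\Im z}(\tau,\dots,\tau;x,y).
\]
This is a non-holomorphic elliptic modular form of weight $r$. In
Section~\ref{sec:restriction} we integrate it term by term to an Eichler
integral $\phi^*$, and we construct a smooth modular form $\tilde\phi$ of weight
$n$ such that
\[
 \tilde\phi|_n\gamma=(\phi|\gamma)^*+\tilde\phi^+_\gamma
 \qquad(\gamma\in\SL_2(\Z)),
\]
where each $\tilde\phi^+_\gamma$ is a holomorphic $q$-series. We call these
series the \emph{holomorphic parts}. The form $\tilde\phi$ is unique up to
holomorphic modular forms.

\begin{theorem}\label{thm:A}
Let $\phi\in\calS$. Suppose that for every $g\in G$ the form $\widetilde{\phi|g}$
can be chosen with vanishing holomorphic parts. Then $\phi=0$.
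\end{theorem}

We call $\phi\in\calS$ \emph{algebraic} if for every $g\in G$ the form
$\widetilde{\phi|g}$ can be chosen so that its holomorphic parts have algebraic
coefficients.

\begin{corollary}\label{cor:A}
The algebraic forms constitute a $G$-stable $\Qb$-subspace
$\calS_{\mathrm{alg}}$ of $\calS$, and the map
$\calS_{\mathrm{alg}}\otimes_{\Qb}\C\to\calS$ is injective. If
$0\neq\phi\in\calS_{\mathrm{alg}}$ satisfies a Hecke relation
$\sum_i\phi|g_i=\lambda\phi$ with finitely many $g_i\in G$, then $\lambda$ is
algebraic.
\end{corollary}

\subsection{The coefficients of the holomorphic parts}
Our main result compares this notion with the algebraicity of the Fourier
coefficients. Let $\calS^\theta\subset\calS$ be the complex span of the
following two families, which are defined in Sections~\ref{sec:theta}
and~\ref{sec:bc}.
\begin{enumerate}
\item[(a)] The cuspidal theta series of totally complex quadratic extensions of
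$K$.
\item[(b)] If $r=0$, the base changes to $K$ of weight one newforms without
complex multiplication by $K$.
\end{enumerate}
For imaginary quadratic $K$, every quadratic extension occurs in (a). Family (b)
includes tetrahedral, octahedral and icosahedral forms.

\begin{theorem}\label{thm:B}
A form $\phi\in\calS^\theta$ is algebraic if and only if all its Fourier
coefficients $a(\nu)$ are algebraic.
\end{theorem}

There is no restriction on the level, and no period has to be divided out. The
theorem is an analog of the $q$-expansion principle for forms which do not live
on an algebraic variety.

It follows from two explicit formulas. For a weakly holomorphic form $F$ of
weight $-r$, let $\{\phi,F\}$ be the regularized integral of $F\,\partial\phi$
over the modular curve. This number is a finite combination of coefficients of
the holomorphic parts. For a theta series we prove
\[
 \{\phi,F\}=-\frac2\pi\int_C d\arg\Psi,
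\]
where $\Psi$ is a Borcherds product of signature $(2n-2,2)$ and $C$ is a closed
geodesic (Theorem~\ref{thm:winding}). Thus the winding number takes over the
role of the CM value in \cite{E1}. For the base change of $f$, we express
$\{\phi,F\}$ as a finite sum involving coefficients of $f$, CM values of $F$ and
coefficients of mock theta functions (Theorem~\ref{thm:bc}).

Mock modular forms obtained from curves in signature $(b,2)$ were studied by
Funke and Kudla \cite{FK}, and the rationality of cycle integrals of meromorphic
modular forms by Alfes-Neumann, Bringmann and Schwagenscheidt \cite{ABS}. The
search for algebraic structures on automorphic forms of this kind goes back to
Carayol \cite{C}, who works with the cohomology of Griffiths--Schmid manifolds.

\begin{remark}
We do not prove that $\calS_{\mathrm{alg}}$ spans $\calS$. By
Corollary~\ref{cor:A}, that would give the algebraicity of the Hecke eigenvalues
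on $\calS$. For the forms in Theorem~\ref{thm:B} the eigenvalues were known to
be algebraic, and the new assertion concerns their regularized periods. Nor do
we settle the question of Duke and Li \cite{DL} on logarithmic coefficients for
non-dihedral shadows.
\end{remark}

\subsection{The main ideas}
The Eichler integral $\phi^*$ depends discontinuously on the plane in $\uhp_3$
to which we restrict. When the plane is rotated about the geodesic from $0$ to
$\infty$, it jumps by the part of the Fourier series supported on one ray. The
matrix $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ reverses
the direction of rotation. If all holomorphic parts vanished, the jump would
therefore transform with the sign $-1$ under $S$ and with the sign $+1$ under
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Since
$(ST)^3=S^2$, the jump must be zero. This proves Theorem~\ref{thm:A}.

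As in \cite{E1}, the explicit formulas come from seesaw identities in the sense
of Kudla \cite{K}. For a theta series, the normal derivative in $\uhp_3$ becomes
a derivative normal to $C$ in the orthogonal domain. The Cauchy--Riemann
equations turn the normal derivative of $\log|\Psi|$ into the tangential
derivative of $\arg\Psi$. For a base change, the normal derivative of the theta
kernel factors into the Millson kernel and a unary theta series of weight $3/2$.

\section{Preliminaries}
\subsection{Forms of Artin type}
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ and
$Z=(\tau_1,\dots,\tau_r;z,y)$ we put
\[
 (\phi|g)(Z)=\prod_{j=1}^r\frac{(\det g)_j^{1/2}}{c_j\tau_j+d_j}\cdot\phi(gZ).
\]
Let $\calM$ be the space of functions $\phi$ which are fixed by a congruence
subgroup of $\SL_2(K)$ and for which every $\phi|g$ has an expansion
\[
 a(0)y+\sum_{\nu\in K^+}a(\nu)W_\nu,
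\]
with $a$ supported on a lattice and of polynomial growth. The subspace $\calS$
is defined by the vanishing of $a(0)$ for all $g$. Scalars in $K^+$ act
trivially. For $\alpha\in K^+$ and
$d(\alpha)=\left(\begin{smallmatrix}\alpha&0\\0&1\end{smallmatrix}\right)$ we
have
\begin{equation}\label{eq:d}
 W_\nu|d(\alpha)=\N(\alpha)^{1/2}W_{\alpha\nu},\qquad
 d(\alpha)S=\alpha\,S\,d(\alpha^{-1}).
\end{equation}
Here and below, $\N$ and $\tr$ are taken from $K$ to $\Q$. We write
$\|\nu\|=\sum_j|\nu_j|+2|\nu_\sigma|$.

\subsection{Elliptic modular forms}
We write $q^m=e(m\tau)$ and $d\mu=dx\,dy/y^2$. We let
$L=-2iy^2\,\partial/\partial\bar\tau$ be the lowering operator, and $\calF_t$
the standard fundamental domain $\calF$ of $\SL_2(\Z)$ cut off at height $t$.
The symbol $\Av_\gamma$ denotes the mean over
$\gamma\in\Gamma(N)\backslash\SL_2(\Z)$ for a sufficiently divisible $N$, and
$\Av(h)=\Av_\gamma\,h\circ\gamma$. The constant Fourier coefficient is denoted
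by $\CT$.

Let $M^!_k(\Qb)$ be the space of weakly holomorphic forms of weight $k$, of any
congruence level, with algebraic coefficients. It is stable under $\SL_2(\Z)$,
and at each level it spans the complex space. We use the following form of Serre
duality.

\begin{lemma}[{\cite[Theorem 3.1]{B2}}]\label{lem:serre}
Let $h_\gamma\in\C[[q^{1/N}]]$, for $\gamma\in\Gamma(N)\backslash\SL_2(\Z)$,
satisfy $h_{\gamma T}=h_\gamma|T$ and $h_{-\gamma}=(-1)^nh_\gamma$. The
$h_\gamma$ are the expansions $h|_n\gamma$ of a holomorphic modular form $h$ if
and only if $\Av_\gamma\CT(h_\gamma\cdot F|\gamma)=0$ for all
$F\in M^!_{2-n}(\Qb)$ of level $N$.
\end{lemma}

\subsection{Borcherds products}
Let $(V,Q)$ be a rational quadratic space of signature $(b,2)$, with bilinear
form normalized by $(\lambda,\lambda)=2Q(\lambda)$. Let $\calL$ be one component
of the cone of linear forms $\ell=(\cdot,X)$, where $X\in V_\C$, $(X,X)=0$ and
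$|\ell|^2:=-(X,\bar X)>0$. Put $R(\lambda,\ell)=|\ell(\lambda)|^2/|\ell|^2$.
Then $Q+2R$ is positive definite.

Let $\Lambda\subset V$ be an even lattice with dual $\Lambda'$. Let
$\mathbf F(\tau,\lambda)=\sum_mc(m,\lambda)q^m$, for
$\lambda\in\Lambda'/\Lambda$, be a weakly holomorphic form of weight $1-b/2$
for the dual Weil representation. We put
\[
 \Phi_t(\ell,\mathbf F)=\int_{\calF_t}y\sum_{\lambda\in\Lambda'}
 \mathbf F(\tau,\lambda)\,q^{Q(\lambda)}e^{-4\pi yR(\lambda,\ell)}\,d\mu .
\]

\begin{theorem}[Borcherds]\label{thm:borcherds}
Suppose that $c(m,\lambda)\in\Z$ for $m\le0$ and that $c(0,0)$ is even. There is
a meromorphic function $\Psi$ on $\calL$, homogeneous of degree $-c(0,0)/2$,
with the following properties.
\begin{enumerate}
\item It transforms with a character of finite order under the automorphisms of
$\Lambda$ which preserve $\calL$ and act trivially on $\Lambda'/\Lambda$.
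\item Outside the divisors $\ell(\lambda)=0$ with $\lambda\ne0$ and
$c(-Q(\lambda),\lambda)\neq0$, it has no zeros or poles, and there we have
\[
 \lim_{t\to\infty}\bigl(\Phi_t(\ell,\mathbf F)-c(0,0)\log t\bigr)
 =-4\log|\Psi(\ell)|-c(0,0)\log|\ell|^2+\mathrm{const}.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 13.3]{B1}. For the finiteness of the order, see \cite{B2}
and its correction. By McGraw's theorem \cite{M}, every $\mathbf F$ with
algebraic coefficients is a $\Qb$-linear combination of forms satisfying the
hypothesis.

\section{Restriction to modular curves}\label{sec:restriction}
Let $\phi\in\calM$. The unit normal field $y\,\partial/\partial\Im z$ along the
plane $\Im z=0$ is invariant under $\SL_2(\R)$. Hence
$\partial(\phi|\gamma)=(\partial\phi)|_r\gamma$ for $\gamma\in\SL_2(\Z)$.
Differentiation gives
\begin{equation}\label{eq:partial}
 \partial\phi=-4y^2\sum_{\nu\in K^+}a(\nu)\Im(\nu_\sigma)\,
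 K_0(4\pi|\nu_\sigma|y)\,e^{4\pi y\Re\nu_\sigma}\,q^{\tr\nu}.
\end{equation}
For $\xi\in\C\setminus\R$ we define
\[
 \kappa(\xi)=4\Im(\xi)\int_1^\infty K_0(4\pi|\xi|t)\,e^{4\pi t\Re\xi}\,dt,
\]
and we put $\kappa(\xi)=0$ for real $\xi$.

\begin{lemma}\label{lem:kappa}
We have $|\kappa(\xi)|\le e^{-4\pi(|\xi|-\Re\xi)}$. The function $\kappa$ is
continuous on $\C\setminus[0,\infty)$. If $\xi$ tends to a positive real number
with $\pm\Im\xi>0$, then $\kappa(\xi)\to\pm1$.
\end{lemma}

\begin{proof}
Write $K_0(t)=\sqrt{\pi/2t}\,e^{-t}k(t)$. Then $0<k(t)\le1$, and $k(t)\to1$ as
$t\to\infty$. With $\rho=|\xi|-\Re\xi$, the substitution $s=\rho t$ gives
\[
 \kappa(\xi)=\frac{\Im\xi}{\sqrt{2|\xi|\rho}}\cdot
 2\int_\rho^\infty k\Bigl(\frac{4\pi|\xi|s}{\rho}\Bigr)s^{-1/2}e^{-4\pi s}\,ds .
\]
The square of the first factor is $(|\xi|+\Re\xi)/2|\xi|$. Moreover,
$2\int_\rho^\infty s^{-1/2}e^{-4\pi s}ds\le e^{-4\pi\rho}$, with equality for
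$\rho=0$. This gives the bound, and the other assertions follow by dominated
convergence.
\end{proof}

We define the Eichler integral by
\begin{equation}\label{eq:star}
 \phi^*(\tau)=\sum_{\nu\in K^+}a(\nu)\,\kappa(y\nu_\sigma)\,q^{\tr\nu}.
\end{equation}
Lemma~\ref{lem:kappa} shows that
\begin{equation}\label{eq:bound}
 |\kappa(y\nu_\sigma)q^{\tr\nu}|\le e^{-2\pi y\|\nu\|}.
\end{equation}
Thus the series converges locally uniformly. Comparison with
\eqref{eq:partial} gives $L\phi^*=\partial\phi$.

\begin{lemma}\label{lem:decay}
For every weakly holomorphic $F$, the functions $\CT(F\,\partial\phi)$ and
$\CT(F\phi^*)$ of $y$ decrease exponentially as $y\to\infty$.
\end{lemma}

\begin{proof}
Both $\partial\phi$ and $\phi^*$ decrease exponentially, so only the finitely
many terms $q^{-m}$ of $F$ with $m>0$ matter. Such a term meets the $\nu$ with
$\tr\nu=m$ and $\nu_\sigma\notin\R$. Up to a polynomial in $y$ and $\|\nu\|$,
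each of them contributes at most $e^{-2\pi y(\|\nu\|-m)}$. We have
$\|\nu\|-m=2(|\nu_\sigma|-\Re\nu_\sigma)>0$. Since $\nu$ lies in a lattice,
these numbers have a positive minimum, and the sum decreases exponentially.
\end{proof}

For $F\in M^!_{-r}(\Qb)$ we may therefore define the period
\[
 \{\phi,F\}=\lim_{t\to\infty}\int_{\calF_t}\Av(F\,\partial\phi)\,d\mu .
\]

\begin{proposition}\label{prop:mock}
Let $\phi\in\calM$ be fixed by $\Gamma(N)\subset\SL_2(\Z)$, with $N\ge3$.
\begin{enumerate}
\item There is a smooth form $\tilde\phi$ of weight $n$ and level $N$ such that
each $\tilde\phi^+_\gamma=\tilde\phi|_n\gamma-(\phi|\gamma)^*$ is holomorphic on
$\uhp$ and at $\infty$.
\item We have $\{\phi,F\}=\Av_\gamma\CT(\tilde\phi_\gamma^+\cdot F|\gamma)$.
\item The holomorphic parts can be chosen to be zero, respectively to have
algebraic coefficients, if and only if $\{\phi,F\}$ is zero, respectively
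algebraic, for all $F\in M^!_{-r}(\Qb)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\phi\mapsto\phi^*$ commutes with $T$ and $-1$. Using cut-off functions,
we find a smooth form $U_0$ of weight $n$ and level $N$ with
$U_0|\gamma=(\phi|\gamma)^*$ for $y\ge2$ and all $\gamma$. Then
$\partial\phi-LU_0$ has compact support in $\Gamma(N)\backslash\uhp$. As
$n\ge2$, the line bundle of modular forms of weight $n$ on the compact modular
curve has larger degree than the canonical bundle, so its $H^1$ vanishes. By
Dolbeault's theorem, $\partial\phi-LU_0=LU_1$ for a smooth section $U_1$. This
section is holomorphic near the cusps. The form $\tilde\phi=U_0+U_1$ satisfies
(1).

We have $F\,L\tilde\phi\,d\mu=-d(F\tilde\phi\,d\tau)$. By Stokes' theorem,
$\int_{\calF_t}\Av(F\,\partial\phi)\,d\mu$ is the value of
$\CT(\Av(F\tilde\phi))$ at $y=t$. Now (2) follows from Lemma~\ref{lem:decay}.

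The conditions in (3) are necessary by (2). If all periods vanish, then by
Lemma~\ref{lem:serre} the $\tilde\phi^+_\gamma$ are the expansions of a
holomorphic modular form, which we subtract. If all periods are algebraic,
choose a $\Qb$-linear projection $\mathrm{pr}\colon\C\to\Qb$ and apply it to
coefficients. The series
$\tilde\phi^+_\gamma-\mathrm{pr}(\tilde\phi^+_\gamma)$ pair to zero with every
$F$, because each pairing is a finite sum. Hence they are the expansions of a
holomorphic modular form, which we again subtract.
\end{proof}

\section{The periods determine the form}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal N\subset\calS$ be the space of forms satisfying the hypothesis. It
is stable under $G$. For $\phi\in\mathcal N$ we can take $\tilde\phi=\phi^*$,
with vanishing holomorphic parts, and so
\begin{equation}\label{eq:S}
 \phi^*|_nS=(\phi|S)^*.
\end{equation}
We define the holomorphic function
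\[
 h_\phi(\tau)=\sum_{\substack{\nu\in K^+\\ \nu_\sigma\in\R_{>0}}}
 a(\nu)\,q^{\tr\nu}.
\]
By \eqref{eq:d} and \eqref{eq:star},
\[
 (\phi|d(\alpha))^*(\tau)=\N(\alpha)^{1/2}\sum_{\nu\in K^+}
 a(\nu)\,\kappa(y\alpha_\sigma\nu_\sigma)\,q^{\tr(\alpha\nu)}.
\]
Since $K$ is dense in $K\otimes\R$, we can let $\alpha\in K^+$ tend to $1$ with
$\pm\Im\alpha_\sigma>0$. By \eqref{eq:bound}, we may pass to the limit term by
term. Lemma~\ref{lem:kappa} then gives, for every $\tau$,
\begin{equation}\label{eq:jump}
 (\phi|d(\alpha))^*(\tau)\longrightarrow\phi^*(\tau)\pm h_\phi(\tau).
\end{equation}

We apply \eqref{eq:S} to $\phi|d(\alpha)$. In view of \eqref{eq:d}, it reads
\[
 (\phi|d(\alpha))^*|_nS=\bigl(\phi|S\,d(\alpha^{-1})\bigr)^*.
\]
The imaginary parts of $\alpha_\sigma$ and $\alpha_\sigma^{-1}$ have opposite
signs. Hence \eqref{eq:jump} yields
$(\phi^*+h_\phi)|_nS=(\phi|S)^*-h_{\phi|S}$. We subtract \eqref{eq:S} and
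obtain the first of the relations
\[
 h_\phi|_nS=-h_{\phi|S},\qquad h_\phi|_nT=h_{\phi|T}.
\]
The second one is clear from the definition. Both hold for all
$\phi\in\mathcal N$, so they can be iterated. We find
\[
 h_\phi|_n(ST)^3=-h_{\phi|(ST)^3},\qquad h_\phi|_nS^2=h_{\phi|S^2}.
\]
As $(ST)^3=S^2$, it follows that $h_\phi=0$ for all $\phi\in\mathcal N$.

We replace $\phi$ by
$\phi|\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ with $u\in K$
and take the coefficient of $q^n$. This gives $\sum a(\nu)e(\tr(\nu u))=0$,
where $\nu$ runs through the finitely many elements of the support of $a$ with
$\nu_\sigma>0$ and $\tr\nu=n$. Distinct characters of $K$ are linearly
independent, so $a(1)=0$. Applying this to $\phi|d(\nu^{-1})$ shows that
$a(\nu)=0$ for every $\nu\in K^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
By Theorem~\ref{thm:A} and Proposition~\ref{prop:mock}, the linear map
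\begin{equation}\label{eq:periodmap}
 \phi\longmapsto\bigl(\{\phi|g,F\}\bigr)_{g\in G,\ F\in M^!_{-r}(\Qb)}
\end{equation}
is injective on $\calS$, and $\calS_{\mathrm{alg}}$ is the preimage of the
families with algebraic entries. Such families are linearly independent over
$\C$ as soon as they are so over $\Qb$. This proves the first assertion. For the
second, choose $g$ and $F$ with $\{\phi|g,F\}\neq0$. Then
$\lambda=\sum_i\{\phi|g_ig,F\}/\{\phi|g,F\}$.
\end{proof}

\section{Theta series and Borcherds products}\label{sec:theta}
\subsection{Theta series}
Let $E/K$ be a totally complex quadratic extension and let $\delta\in K^+$. For
$\lambda\in E$ we put $\nu(\lambda)=\delta\N_{E/K}(\lambda)$. Let
$\sigma_1,\sigma_2$ be the embeddings of $E$ above $\sigma$, and write
$\lambda'=\delta_\sigma\sigma_1(\lambda)$ and $\lambda''=\sigma_2(\lambda)$.
Then $\nu(\lambda)_\sigma=\lambda'\lambda''$.

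The units of $E$ of relative norm one form a group of rank one. Given a
Schwartz--Bruhat function $\varphi$ on the finite adeles of $E$, we choose such
a unit $\varepsilon$ which fixes $\varphi$ and for which
$\varepsilon_1=\sigma_1(\varepsilon)$ satisfies $|\varepsilon_1|>1$. We define
\[
 \theta_\varphi=\varphi(0)\,y\log|\varepsilon_1|
 +\sum_{\lambda\in E^\times/\varepsilon^\Z}\varphi(\lambda)W_{\nu(\lambda)}.
\]
Replacing $\varepsilon$ by a power multiplies $\theta_\varphi$ by an integer.
We have
\begin{equation}\label{eq:bessel}
 \int_0^\infty e^{-2\pi y(|\lambda'|^2/w+w|\lambda''|^2)}\,\frac{dw}w
 =2K_0(4\pi y|\lambda'\lambda''|).
\end{equation}
By unfolding, $\theta_\varphi$ is therefore the integral of the Siegel theta
function of the quadratic space $(E,\nu)$ over $1\le w\le|\varepsilon_1|^2$,
with respect to $dw/2w$.

The transformation law of that function \cite{W} gives
$\theta_\varphi|g=\theta_{\varphi^g}$ for $g\in\SL_2(K)$. Here
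$\varphi\mapsto\varphi^g$ is given by the finite Weil representation, which
commutes with $\varepsilon$ and preserves the $\Qb$-valued functions. By
\eqref{eq:d}, the matrix $d(\alpha)$ replaces $\delta$ by $\alpha\delta$ and
multiplies by $\N(\alpha)^{1/2}$. Thus $\theta_\varphi\in\calM$, and it is
cuspidal if and only if $\varphi^g(0)=0$ for all $g\in\SL_2(K)$. The cuspidal
$\theta_\varphi$ form family (a) of the introduction.

\subsection{A closed geodesic}
We now regard $V=E$ as a rational quadratic space with
$Q(\lambda)=\tr\nu(\lambda)$. For $\Re w>0$ we put
\[
 \ell_w(\lambda)=\lambda'-w\overline{\lambda''}.
\]
Expanding the squares, we find
\[
 Q(\lambda)=\sum_{j=1}^r\nu(\lambda)_j
 +\frac{|\lambda'+\overline{w\lambda''}|^2-|\ell_w(\lambda)|^2}{2\Re w}.
\]
Hence $V$ has signature $(2r+2,2)$, and $w\mapsto\ell_w$ is a holomorphic map to
a component $\calL$, with $|\ell_w|^2=2\Re w$. No $\lambda\neq0$ is annihilated
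by all $\ell_w$. Since $\sigma_2(\varepsilon)=\varepsilon_1^{-1}$, we have
\begin{equation}\label{eq:unit}
 \ell_{|\varepsilon_1|^2w}(\varepsilon\lambda)=\varepsilon_1\ell_w(\lambda).
\end{equation}
In particular, the segment $C=[1,|\varepsilon_1|^2]$ is closed modulo
$\varepsilon$.

For a function $h$ on the right half-plane and real $w>0$, we write
$\nabla h(w)=\frac{d}{ds}h(we^{is})|_{s=0}$. For real $w>0$ we have
\begin{equation}\label{eq:R}
 R(\lambda,\ell_w)=\frac{|\lambda'|^2/w+w|\lambda''|^2}{2}
 -\Re\nu(\lambda)_\sigma,\qquad
 \nabla R(\lambda,\ell_w)=-\Im\nu(\lambda)_\sigma.
\end{equation}
The Siegel theta function of $V$ is
\[
 \Theta_\varphi(\tau,w)=y\sum_{\lambda\in V}\varphi(\lambda)\,
 q^{Q(\lambda)}e^{-4\pi yR(\lambda,\ell_w)}.
\]
The Weil representation of $(V,Q)$ is the restriction of that of $(E,\nu)$, so
$\Theta_\varphi|_r\gamma=\Theta_{\varphi^\gamma}$ for $\gamma\in\SL_2(\Z)$.

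\begin{lemma}\label{lem:seesaw}
We have
$\displaystyle\partial\theta_\varphi(\tau)
=-\frac1{2\pi}\int_C\nabla\Theta_\varphi(\tau,w)\,\frac{dw}w$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, the operator $\nabla$ multiplies the term of $\lambda$ by
$4\pi y\Im\nu(\lambda)_\sigma$. We unfold the action of $\varepsilon$ and use
\eqref{eq:bessel}. The integral becomes
\[
 8\pi y^2\sum_{\lambda\in E^\times/\varepsilon^\Z}\varphi(\lambda)
 \Im(\nu_\sigma)K_0(4\pi|\nu_\sigma|y)e^{4\pi y\Re\nu_\sigma}q^{\tr\nu},
 \qquad\nu=\nu(\lambda).
\]
By \eqref{eq:partial}, this is $-2\pi\,\partial\theta_\varphi$.
\end{proof}

\subsection{The winding number formula}
Let $\varphi$ be $\Qb$-valued and let $F\in M^!_{-r}(\Qb)$. The finitely many
functions $\varphi^\gamma$ with $\gamma\in\SL_2(\Z)$ are functions on
$\Lambda'/\Lambda$ for a sufficiently small ideal $\Lambda$ of $E$. After passing
to a power, we assume that $\varepsilon$ acts trivially on $\Lambda'/\Lambda$.
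The function
\[
 \mathbf F(\tau,\lambda)=\Av_\gamma\,(F|\gamma)(\tau)\,\varphi^\gamma(\lambda)
 =\sum_mc(m,\lambda)q^m
\]
is a weakly holomorphic form of weight $-r$ for the dual Weil representation,
with algebraic coefficients.

\begin{theorem}\label{thm:winding}
We have
\begin{equation}\label{eq:congruence}
 \{\theta_\varphi,F\}\in c(0,0)\,\frac{\arg\varepsilon_1}\pi+\Qb.
\end{equation}
In particular, $\{\theta_\varphi,F\}$ is algebraic if $\theta_\varphi$ is
cuspidal. If $\mathbf F$ satisfies the hypothesis of
Theorem~\ref{thm:borcherds}, and $\psi(w)=\Psi(\ell_w)$ is the restriction of
its Borcherds product, then
\begin{equation}\label{eq:winding}
 \{\theta_\varphi,F\}=-\frac2\pi\int_C\Im\frac{\psi'(w)}{\psi(w)}\,dw.
\end{equation}
\end{theorem}

The integrand in \eqref{eq:winding} extends continuously across real zeros and
poles of $\psi$.

\begin{proof}
By Lemma~\ref{lem:seesaw}, the period equals
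\[
 J(\mathbf F):=-\frac1{2\pi}\lim_{t\to\infty}
 \int_C\nabla\Phi_t(\ell_w,\mathbf F)\,\frac{dw}w .
\]
We study this expression for an arbitrary weakly holomorphic $\mathbf F$.
Integration over $x$ gives
\[
 \Phi_t(\ell_w,\mathbf F)=\Phi_1(\ell_w,\mathbf F)
 +\sum_{\lambda\in\Lambda'}c(-Q(\lambda),\lambda)
 \int_1^te^{-4\pi yR(\lambda,\ell_w)}\,\frac{dy}y .
\]
On the terms that occur, $Q$ is bounded above, and the coefficient is
$e^{O(|\lambda|)}$ for any norm on $V_\R$. Since $Q+2R$ is positive definite,
all but finitely many of these terms satisfy $R\gg|\lambda|^2$, uniformly for
$w$ near $C$. If $R(\lambda,\ell_w)$ vanishes at some $w\in C$, then
$\nu(\lambda)_\sigma=w|\lambda''|^2$ is real. By \eqref{eq:R}, such a term is
annihilated by $\nabla$ on all of $C$. It follows that $\nabla\Phi_t$ converges
uniformly on $C$. Outside finitely many points, its limit is obtained by
applying $\nabla$ to $\lim(\Phi_t-c(0,0)\log t)$.

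Suppose now that Theorem~\ref{thm:borcherds} applies to $\mathbf F$. The
function $\psi$ is meromorphic and not identically zero, since no special
divisor contains all $\ell_w$. We have $\nabla\log\Re w=0$ and
\[
 \nabla\log|\psi|=\Re\frac{iw\psi'(w)}{\psi(w)}=-w\Im\frac{\psi'(w)}{\psi(w)}.
\]
Therefore $J(\mathbf F)=-\frac2\pi\int_C\Im(\psi'/\psi)\,dw$, which proves
\eqref{eq:winding}. By \eqref{eq:unit} and the homogeneity of $\Psi$,
\[
 \psi(|\varepsilon_1|^2w)=\zeta\,\varepsilon_1^{-c(0,0)/2}\,\psi(w)
\]
for a root of unity $\zeta$. Along the real axis, the argument of $\psi$ jumps
by multiples of $\pi$ at the zeros and poles. Hence
\[
 \int_C\Im\frac{\psi'}\psi\,dw\in-\frac{c(0,0)}2\arg\varepsilon_1+\pi\Q,
\]
and so $J(\mathbf F)\in c(0,0)\arg(\varepsilon_1)/\pi+\Q$.

Both $J(\mathbf F)$ and $c(0,0)$ are linear in $\mathbf F$. Thus
\eqref{eq:congruence} follows from McGraw's theorem. Finally,
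$c(0,0)=\Av_\gamma\CT(F|\gamma)\varphi^\gamma(0)$, which vanishes if
$\theta_\varphi$ is cuspidal.
\end{proof}

\begin{remark}
If $c(0,0)\neq0$ and $\varepsilon_1/\bar\varepsilon_1$ is not a root of unity,
then the period in \eqref{eq:congruence} is transcendental by the
Gelfond--Schneider theorem.
\end{remark}

\section{Base change and mock theta functions}\label{sec:bc}
In this section $K\subset\C$ is imaginary quadratic.

\subsection{The theta lift}
We identify $\lambda=(a,\beta,c)\in V=\Q\times K\times\Q$ with the Hermitian
form $a|X|^2+2\Re(\beta X\bar Y)+c|Y|^2$. The quadratic form
$Q(\lambda)=|\beta|^2-ac$ has signature $(3,1)$. For $Z=(z,y)\in\uhp_3$,
$\omega=u+iv\in\uhp$ and a Schwartz--Bruhat function $\varphi$ on the finite
adeles of $V$, we put
\begin{align*}
 p(\lambda,Z)&=\frac{a(|z|^2+y^2)+2\Re(\beta z)+c}{2y},\\
 \Theta_\varphi(\omega,Z)&=v^{1/2}\sum_{\lambda\in V}\varphi(\lambda)\,
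 e(Q(\lambda)\omega)\,e^{-4\pi vp(\lambda,Z)^2}.
\end{align*}
This Siegel theta function has weight one in $\omega$. For a cusp form $f$ of
weight one and any congruence level we define
\begin{equation}\label{eq:lift}
 \phi_{f,\varphi}(Z)=\int_\calF
 \Av\bigl(f(\omega)\overline{\Theta_\varphi(\omega,Z)}\,v\bigr)\,d\mu(\omega),
\end{equation}
where the average is taken in $\omega$. This is the theta realization of
quadratic base change, see \cite{A,F}.

Its Fourier expansion is given by \cite[Theorem 7.1]{B1}. The constant term is
$y$ times a combination of Petersson products of the $f|\gamma$ with binary
theta series of $K$. The other terms are indexed by non-zero $d\in\Q$ and
$\beta\in K$ in fixed lattices. They involve the integrals
\begin{equation}\label{eq:bessel2}
 y\int_0^\infty e^{-4\pi v|\beta|^2-\pi y^2d^2/v}\,\frac{dv}v
 =2yK_0(4\pi|d\beta|y),
\end{equation}
and each is $W_{d\beta}$ times a $\Qb$-linear combination of products of values
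of $\bar\varphi$ with coefficients of index $|\beta|^2$ of the $f|\gamma$.

Let $g\in\GL_2(K)$ act on Hermitian forms by substitution, and put
$D=|\det g|^2\in\Q$. Then $Q(\lambda g)=DQ(\lambda)$ and
$p(\lambda,gZ)=D^{-1/2}p(\lambda g,Z)$. Hence $\phi_{f,\varphi}|g$ is an
algebraic multiple of the lift of $f(D\omega)$ with respect to a translate of
$\varphi$. In particular, $\phi_{f,\varphi}\in\calM$.

Family (b) consists of the $\phi_{f,\varphi}$ for which $f$ is a
$\GL_2^+(\Q)$-translate of a newform without complex multiplication by $K$.
These $f$ have algebraic coefficients and are orthogonal to the theta series of
$K$. Their lifts are therefore cuspidal.

\subsection{The periods of the lift}
We have an orthogonal decomposition $V=V_0\oplus V_1$, where $V_0$ is defined by
$\beta\in\Q$, and $V_1$ by $a=c=\Re\beta=0$. Every $\Qb$-valued $\varphi$ is a
sum of $\Qb$-valued products $\varphi_0\otimes\varphi_1$. For such a product we
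put
\begin{align*}
 \vartheta(\omega)&=\sum_{\beta\in V_1}\varphi_1(\beta)\Im(\beta)\,
 e(|\beta|^2\omega),\\
 \Theta^M(\omega,\tau)&=v\sum_{\lambda\in V_0}\overline{\varphi_0(\lambda)}\,
 p(\lambda,\tau)\,e^{-4\pi vp(\lambda,\tau)^2}\,e(-Q(\lambda)\bar\omega),
\end{align*}
where $p(\lambda,x+iy)=p(\lambda,(x,y))$. The first function is a unary theta
series of weight $3/2$. Up to an algebraic factor, the second is the Millson
theta function, of weight $1/2$ in $\omega$. We use two known results.
\begin{enumerate}
\item For $F\in M_0^!(\Qb)$, the Millson lift
\[
 I_F(\omega)=\int_\calF\Av\bigl(F(\tau)\Theta^M(\omega,\tau)\bigr)\,d\mu(\tau),
\]
with the average taken in $\tau$, is weakly holomorphic of weight $1/2$. Its
coefficients at all cusps are finite $\Qb$-linear combinations of CM values and
Fourier coefficients of the $F|\gamma$. This is the weakly holomorphic weight
zero case of the Fourier expansion computed by Alfes-Neumann and
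Schwagenscheidt \cite{AS}. In particular, these coefficients are algebraic.
\item There is a harmonic weak Maa\ss{} form $H$ of weight $1/2$ with
$LH=v^{3/2}\bar\vartheta$ whose holomorphic parts $H_\gamma^+$ have algebraic
coefficients at all cusps. See Zwegers \cite{Z} and Bruinier and
Schwagenscheidt \cite[Section 4]{BS}.
\end{enumerate}

\begin{theorem}\label{thm:bc}
For $\varphi=\varphi_0\otimes\varphi_1$ as above and $F\in M_0^!(\Qb)$ we have
\[
 \{\phi_{f,\varphi},F\}
 =-8i\,\Av_\gamma\CT\bigl((fI_F)|\gamma\cdot H_\gamma^+\bigr).
\]
Consequently, all periods of $\phi_{f,\varphi}$ are algebraic whenever $f$ has
algebraic coefficients and $\varphi$ is $\Qb$-valued.
\end{theorem}

Here the same metaplectic lift of $\gamma$ is used in both factors.

\begin{proof}
Write $\phi=\phi_{f,\varphi}$, and let $\phi_t$ be the integral \eqref{eq:lift}
taken over $\calF_t$. On the plane $\Im z=0$ we have
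$y\,\partial p/\partial\Im z=-\Im\beta$, and $p$ depends only on the component
of $\lambda$ in $V_0$. Differentiating under the integral sign gives
\begin{equation}\label{eq:phit}
 \partial\phi_t(\tau)=-8i\int_{\calF_t}\Av\bigl(f(\omega)
 \overline{\vartheta(\omega)}\,\Theta^M(\omega,\tau)\,v^{3/2}\bigr)\,d\mu(\omega).
\end{equation}

Since $F$ grows exponentially, we need an estimate before we can exchange the
integrations. We apply Poisson summation in $c$. This writes
$v^{1/2}\bar\vartheta\,\Theta^M$ as a sum over $(a,\beta,d)$ in a lattice, whose
general term is bounded by a constant times
\begin{equation}\label{eq:poisson}
 y^2\,|\Im\beta|\,|a\omega+d|\,
 \exp\Bigl(-2\pi v|\beta+ax|^2-\frac{\pi y^2|a\omega+d|^2}v\Bigr).
\end{equation}
For $a=0$, the term is a bounded constant times
\[
 y^2d\,\Im(\beta)\,e(-2dx\Re\beta)\,e(-|\beta|^2\bar\omega)\,e^{-\pi y^2d^2/v}.
\]
The same holds for all translates under $\SL_2(\Z)$ in either variable, as they
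only change $\varphi$.

For fixed $t$, \eqref{eq:poisson} shows that the integrand of \eqref{eq:phit} is
$O(e^{-\eta y^2})$ for some $\eta>0$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
 \int_\calF\Av(F\,\partial\phi_t)\,d\mu(\tau)
 =-8i\int_{\calF_t}\Av\bigl(fI_F\,\bar\vartheta\,v^{3/2}\bigr)\,d\mu(\omega).
\end{equation}

We claim that the left-hand side tends to $\{\phi,F\}$. Since
$\partial\phi_t\to\partial\phi$ locally uniformly, it suffices to show that
$\CT(F\,\partial\phi_t)$ and its translates decrease exponentially in $y$,
uniformly in $t$. By \eqref{eq:poisson} and the decay of $f$, the region $v\le1$
and the terms with $a\ne0$ contribute $O(e^{-\eta y^2})$ to $\partial\phi_t$,
uniformly in $t$. In the remaining part we integrate over $u$. The term of
$(\beta,d)$ becomes
\[
 b(\beta,d)\,y^2\Im(d\beta)\,e(-2x\Re(d\beta))
 \int_1^te^{-4\pi v|\beta|^2-\pi y^2d^2/v}\,\frac{dv}v,
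\]
where $b$ has polynomial growth and is independent of $t$. By
\eqref{eq:bessel2}, the integral is at most $2K_0(4\pi|d\beta|y)$. This part is
thus dominated term by term by a series of the form \eqref{eq:partial}, with
$\nu=-d\beta$. The proof of Lemma~\ref{lem:decay} gives the required uniform
bound, and the claim follows.

On the right-hand side of \eqref{eq:fubini} we insert
$v^{3/2}\bar\vartheta=LH$ and apply Stokes' theorem, as in \cite{BF}. The
integral equals the value of $\CT(\Av(fI_FH))$ at $v=t$. The contribution of the
non-holomorphic part of $H$ tends to zero, because $\vartheta$ is a cusp form.
This proves the formula. The constant term in it is a finite sum, so the last
assertion follows from (1), (2) and linearity.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}
Let $\calS_0$ be the $\Qb$-span of those forms in families (a) and (b) for which
$\varphi$ is $\Qb$-valued. The cuspidality conditions $\varphi^g(0)=0$ in (a)
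are linear and defined over $\Qb$. Hence $\calS_0$ spans $\calS^\theta$ over
$\C$. We saw in Sections~\ref{sec:theta} and~\ref{sec:bc} that $\calS_0$ is
stable under $G$ and that its elements have algebraic Fourier coefficients. By
Theorems~\ref{thm:winding} and~\ref{thm:bc}, they have algebraic periods.
Proposition~\ref{prop:mock} now gives $\calS_0\subset\calS_{\mathrm{alg}}$.

Any $\phi\in\calS^\theta$ can be written as $\phi=\phi_0+\sum_{i\ge1}t_i\phi_i$,
with $\phi_i\in\calS_0$ and with $1,t_1,t_2,\dots$ linearly independent over
$\Qb$. If $\phi$ has algebraic Fourier coefficients, then all Fourier
coefficients of $\phi_i$ vanish for $i\geq1$. If $\phi$ is algebraic, then
$\phi_i$ lies in the kernel of the injective map \eqref{eq:periodmap} for
$i\ge1$. In either case $\phi=\phi_0\in\calS_0$, so $\phi$ has both properties.
\qed

\section{The Gross--Zagier situation: discriminants of opposite sign}
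Let $\tau_0\in\uhp$ be a CM point, and let $K_1\subset M_2(\Q)$ be the imaginary
quadratic field which fixes it. Let $\gamma_0\in\SL_2(\Z)$ be hyperbolic, and
put $K_2=\Q(\gamma_0)$. On $V=M_2(\Q)$, with $Q=\det$, we let $K_1$ act by left
multiplication and $K_2$ by right multiplication with the adjugate. Then $V$ is
one-dim\-en\-sio\-nal over $E=K_1\otimes K_2$.

The adjoint of this action is the conjugation of both factors. Its fixed field
$K$ is the third quadratic subfield of $E$, and it is imaginary. After choosing
a basis vector, we therefore have $Q=\tr(\delta\N_{E/K})$ for some
$\delta\in K^\times$. We take $\Lambda=M_2(\Z)$ and let $\varphi$ be its
characteristic function. We take $\varepsilon=\gamma_0^{\pm1}$, with the sign
chosen so that $|\varepsilon_1|>1$.

As $\Lambda$ is unimodular, the Maa\ss{} form $\theta=\theta_\varphi$ on
$\uhp_3$ is fixed by $\SL_2(\Z)$. Averaging the form of
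Proposition~\ref{prop:mock} gives a form
\[
 \tilde\theta=\theta^*+\sum_{m\ge0}c^+(m)q^m
\]
of weight two and level one. It is unique, since there are no non-zero
holomorphic forms of this weight and level.

\begin{corollary}
Suppose that the closed geodesic of $\gamma_0$ on the modular curve avoids
$\tau_0$. Then $c^+(1)$ is, up to sign, four times the winding number of
$j(z)-j(\tau_0)$ along this geodesic.
\end{corollary}

\begin{proof}
For $F=j-744$ we have $c^+(1)=\{\theta,F\}$ by Proposition~\ref{prop:mock}. The
domain of $V$ is $\uhp\times\uhp$, and the Borcherds product of $F$ is
$j(z_1)-j(z_2)$. Each $\ell_w$ is an eigenvector for $K_1$, so the half-plane
$\Re w>0$ is identified with $\{\tau_0\}\times\uhp$. By \eqref{eq:unit}, the
positive real axis corresponds to the axis of $\gamma_0$, and $C$ corresponds to
one period of it. The assertion is now \eqref{eq:winding}.
\end{proof}

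\end{document}
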